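\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Ideal classes of given order]{A lower bound for the number of imaginary quadratic fields with an ideal class of given order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that at least $x^{1/2+2/h-O(1/h^2)}$ imaginary quadratic fields of absolute discriminant at most $x$ have an ideal class of order $2h$, once $x$ is large in terms of $h$. For large $h$ this improves Soundararajan's exponents $1/2+3/(2h+2)$ for odd $h$ and $1/2+1/h$ for even $h$.
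\end{abstract}
\maketitle

\section{Introduction}

For an integer $g\ge 1$ and a real number $x\ge1$ we put
$$N(g;x):=|\{k \text{ imaginary quadratic}: |d_k|\le x,\ k\text{ has an ideal class of order }g\}|.$$
This function counts number fields with given Galois group. Indeed, let $\ell$ be an odd prime. A field $k$ counted by $N(\ell;x)$ has an unramified cyclic extension of degree $\ell$. This extension is dihedral over $\Q$, and its subfields of degree $\ell$ have discriminant $d_k^{(\ell-1)/2}$. Our ignorance of how often such extensions exist is what prevents us from counting fields with Galois group $D_\ell$, see \cite{Kl2}, or with one of the groups $C_\ell\wr C_2$ which Kl\"uners \cite{Kl1} used to disprove Malle's conjecture \cite{Ma}. The heuristics of \cite{CL} give the following prediction.

\begin{conjecture}[Cohen--Lenstra]\label{con}
For every odd prime $\ell$ there is a constant $c(\ell)>0$ with $N(\ell;x)\sim c(\ell)x$.
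\end{conjecture}

Upper bounds for the mean size of the $\ell$-torsion are proved in \cite{HP}. Lower bounds for $N(g;x)$ go back to Nagell and to Ankeny and Chowla \cite{AC}, and Murty \cite{Mu} reached the exponent $1/2+1/g$. For $g=3$ see also \cite{HB2}. The best bounds for general $g$ that we know of are those of Soundararajan \cite{So}:
$$N(2h;x)\gg_{h,\eps}
\begin{cases}
x^{\frac12+\frac{3}{2h+2}-\eps}& \text{if $h\ge3$ is odd},\\
x^{\frac12+\frac1h-\eps}& \text{if $h$ is even}.
\end{cases}$$
Since $N(h;x)\ge N(2h;x)$, these also cover odd orders. We prove the following.

\begin{theorem}\label{main}
\begin{enumerate}
\item For every integer $h\ge125014$ and every $\eps>0$ we have
$$N(2h;x)\ge x^{\frac12+\frac{2}{h+125002}-\eps}\quad\text{for all sufficiently large }x.$$
\item For every integer $h\ge46$ we have
$$\limsup_{x\to\infty}\frac{\log N(2h;x)}{\log x}\ge\frac12+\frac{2}{h+34}.$$
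\end{enumerate}
\end{theorem}

As $h\to\infty$, the gain over $1/2$ is multiplied by $4/3$ for odd $h$ and by $2$ for even $h$. The exponent in (2) exceeds that of \cite{So} for all even $h\ge46$ and all odd $h\ge99$. The theorem falls well short of Conjecture \ref{con}, and it settles no new case of Malle's conjecture.

The construction of the fields and the use of a second moment are taken from \cite{So}. They rest on equations of the shape $y^2+dz^2=m^h$. Solutions are easy to produce for $m^h$ up to about $d^2$, which is Hooley's range for the Pell equation \cite{Ho}. The second moment bound in \cite{So} stops near $d^{3/2}$. Our contribution is a bound for the number of solutions which give the same field, valid in almost the whole range. It uses the determinant method of Bombieri and Pila \cite{BP}, in the $p$-adic form due to Heath-Brown \cite{HB1}. Other versions of this method are applied to related equations in \cite{HB3,Re}.

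\section{The construction}

We fix $n\in\{4,250\}$ and an integer $h\ge 2n^2+14$. Let $P$ be a large real number and put
$$\xi:=\frac h2+n^2+1,\quad X:=P^{\xi},\quad K:=P^{n^2+1},\quad Z:=P^{h/4}K^{-1/2},\quad E:=X^{1/2}P^{h/n}.$$
Then we have
$$Z\ge P^3,\qquad Z^2K=P^{h/2},\qquad XZ^2=P^h,\qquad ZK=X^{1/2}.$$
Implied constants may depend on $h$ and $\eps$. The letters $p$ and $p_1$ always denote primes in $(P,2P]$.

Let $\EE_p$ be the set of squarefree integers $e\ge1$ for which
\begin{equation}\label{eq}
3y^2+ew^2=p^h,\qquad p\nmid y,
\end{equation}
has a solution in positive integers $y,w$. For such a solution $y$ is coprime to $ew$, and $ew$ is coprime to $3p$. Distinct values of $e$ give distinct fields $k_e:=\Q(\sqrt{-3e})$.

\begin{lemma}\label{order}
For given $p$ and $e$ the equation \eqref{eq} has $O(1)$ solutions. For all but $O(P^{h/6})$ elements $e$ of $\EE_p$ the field $k_e$ has an ideal class of order $2h$.
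\end{lemma}

\begin{proof}
The element $\alpha:=3y+w\sqrt{-3e}$ has norm $3p^h$ and is not divisible by $p$. Since $p$ is unramified in $k_e$, it splits, and
\begin{equation}\label{ideal}
(\alpha)=\cc\p^h,\qquad\text{where }\cc^2=(3),\quad \p\bar\p=(p).
\end{equation}
This determines $\alpha$ up to units and conjugation, which proves the first claim.

Let $e\ge5$. Then $a^2+3eb^2=12$ has no solution in integers, so the class of $\cc$ has order $2$. By \eqref{ideal} the class of $\p$ has order $2h'$ with $h/h'$ an odd integer, and $\cc\p^{h'}$ is principal. Hence $a^2+3eb^2=12p^{h'}$ for some integers $a$ and $b\ne0$. If $h'\ne h$, then $h'\le h/3$. This leaves $O(P^{h/6})$ pairs $(h',a)$, and each of them determines $e$.
\end{proof}

We call a triple $(p,z,y)$ \emph{admissible} if $z$ is a prime in $(Z,2Z]$ and
$$0<y\le P^{h/2}/2,\qquad p\nmid y,\qquad z^2\mid p^h-3y^2.$$
For such a triple we write $(p^h-3y^2)/z^2=m^2e$ with $m\ge1$ and $e$ squarefree, and we call $e$ its \emph{kernel}. Then $0<m^2e\le2^hX$, and \eqref{eq} holds with $w=mz$. The number $w$ has $O(1)$ prime factors above $Z$. So Lemma \ref{order} gives:
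\begin{equation}\label{fibre}
\text{there are $O(1)$ admissible triples with given $p$ and given kernel.}
\end{equation}

\begin{lemma}\label{first}
The number of admissible triples is $\gg PX^{1/2}(\log P)^{-2}$ and $\ll PX^{1/2}$.
\end{lemma}

\begin{proof}
For given $p$ and $z$ the number $y$ lies in at most two classes modulo $z^2$. Each class contains $\asymp K$ allowed values. This gives the upper bound $PZK=PX^{1/2}$.

The two classes exist if $z\equiv1\bmod 12$ and $(\frac pz)=1$. For $p\ne p_1$ the Jacobi symbol $(\frac{pp_1}{\cdot})$ is a non-principal character modulo $4pp_1$. Therefore the Cauchy--Schwarz inequality gives
$$\Bigl|\sum_{z\equiv1\,(12)}\sum_p\Bigl(\frac pz\Bigr)\Bigr|^2
\ll Z\sum_{\substack{j\le2Z\\ j\text{ odd}}}\Bigl|\sum_p\Bigl(\frac pj\Bigr)\Bigr|^2
\ll Z(ZP+P^4)\ll Z^2P.$$
By the prime number theorem modulo $12$ we get $\gg PZ(\log P)^{-2}$ suitable pairs $(p,z)$.
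\end{proof}

\section{Counting distinct fields}

It remains to show that the admissible triples have many different kernels. The idea is that \eqref{eq} gives a rational approximation to a $p$-adic square root which is better than a typical one. If the radicand varies in a small $p$-adic disc, then all these approximations are values of two rational functions.

\begin{lemma}\label{det}
Let $\sigma,I\ge1$ be integers bounded in terms of $h$. Let $F\in\Z[t]$ with $p\nmid F(0)$, and put $f(t):=F(p^\sigma t)$. Let $T,U,V\ge1$ satisfy
\begin{equation}\label{cond}
(2I)!\,T^{I-1}\,UV\,p^{h^2/(4\sigma I)}<p^h.
\end{equation}
Consider the triples of integers $(t,u,v)$ with
$$|t|\le T,\quad |u|\le U,\quad |v|\le V,\quad p\nmid v,\quad p^h\mid 3u^2+f(t)v^2.$$
There are at most two pairs $(A,B)$ of non-zero polynomials in $\Z[t]$ such that, apart from $O(1)$ values of $t$, each triple satisfies one of the relations
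\begin{equation}\label{rel}
A(t)u=B(t)v.
\end{equation}
Here $A$ and $B$ are coprime over $\Q$, of degree less than $I$, and have coefficients of size $P^{O(1)}$.
\end{lemma}

\begin{proof}
We may assume that there is such a triple. Then $-F(0)/3$ is a non-zero square modulo $p$, so there is a power series $\omega\in\Z_p[[t]]$ with $\omega^2=-F/3$. Put $\tau:=p^\sigma t$. For every triple $p^h$ divides $(u-\omega(\tau)v)(u+\omega(\tau)v)$, and the difference of the two factors is a unit. We divide the triples into two sets according to the factor which is divisible by $p^h$, and we treat one set. After replacing $\omega$ by $-\omega$ if necessary, we have
$$u=\omega(\tau)v+p^hv'\quad\text{with }v'\in\Z_p.$$

Consider the matrix with one row for each triple and with the $2I$ columns $t^iu$ and $t^iv$, where $0\le i<I$. Let $\Delta$ be a minor of size $2I$. Then
$$|\Delta|\le H:=(2I)!\,T^{I(I-1)}(UV)^I.$$
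Replacing $t^i$ by $\tau^i$ in all columns multiplies $\Delta$ by $p^{\sigma I(I-1)}$. The new columns are convergent $\Z_p$-linear combinations of the columns $\tau^jv$ and $p^h\tau^jv'$ with $j\ge0$. We expand the determinant accordingly. A non-zero term uses $I+r$ distinct columns of the first kind and $I-r$ distinct columns of the second kind, for some integer $r$. Its valuation is therefore at least
$$\sigma\binom{I+r}2+\sigma\binom{I-r}2+h(I-r)=\sigma I(I-1)+hI+\sigma r^2-hr.$$
Since $\sigma r^2-hr\ge-h^2/(4\sigma)$, the valuation of $\Delta$ is at least $hI-h^2/(4\sigma)$. Now the $I$-th power of \eqref{cond} shows that $\Delta=0$.

Thus the matrix has rank less than $2I$. By Cramer's rule there is a non-trivial relation \eqref{rel} with coefficients bounded by $H=P^{O(1)}$. We cancel the greatest common divisor of $A$ and $B$ and exclude its roots. The coefficients remain of size $P^{O(1)}$. Since $p\nmid uv$, neither polynomial is zero if any triple is left.
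\end{proof}

We shall use the following consequence of Cramer's rule. If two polynomials in $\Z[t]$ are coprime over $\Q$, have bounded degree and have coefficients of size $P^{O(1)}$, then the ideal which they generate contains a non-zero integer of size $P^{O(1)}$. Such an integer has $O(P^\eps)$ divisors. We denote by $\rho$ an integer of this kind for the pair $(A,B)$.

First we bound the number of coincidences between large kernels.

\begin{lemma}\label{second}
Fix primes $p\ne p_1$ and a prime $z_1\in(Z,2Z]$. The number of admissible triples $(p_1,z_1,y_1)$ whose kernel exceeds $E$ and lies in $\EE_p$ is $O(KP^{-1+\eps})$.
\end{lemma}

\begin{proof}
We fix one of the at most two classes of $y_1$ modulo $z_1^2$ and write $y_1=r+z_1^2j$ with $0\le r<z_1^2$ and $0\le j\le K$. Then
$$d(j):=\bigl(p_1^h-3(r+z_1^2j)^2\bigr)/z_1^2$$
is a polynomial with integer coefficients. It is irreducible over $\Q$, since $3p_1^h$ is not a square. Its leading coefficient $-3z_1^2$ is prime to $p$. So $p\mid d(j)$ holds for only $O(K/P)$ values of $j$, and we discard these.

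We put $\sigma:=n^2$ and write $j=j_0+p^\sigma t$, where $0\le j_0<p^\sigma$ and $0\le t\le P$. We also restrict the kernel to an interval $(E',2E']$ with $E\le E'\le2^hX$. There are $O(K/P)$ choices for $j_0$ and $O(\log P)$ choices for $E'$. Hence it suffices to show that $O(P^\eps)$ values of $t$ occur for each choice.

Put $f(t):=d(j_0+p^\sigma t)$. For each $t$ in question we have $f(t)=m^2e$, and there is a solution $(y,w)$ of \eqref{eq}. Hence
$$3(my)^2+f(t)w^2=m^2p^h.$$
We apply Lemma \ref{det} to $(u,v)=(my,w)$, with $T=P$ and $I=\lceil h/(2n)\rceil$. We can take $U\asymp P^{h/2}(X/E')^{1/2}$ and $V\asymp P^{h/2}E'^{-1/2}$, so that
$$UV\ll P^hX^{1/2}/E=P^{h-h/n}.$$
Condition \eqref{cond} holds for large $P$, because
$$I-1+\frac{h^2}{4n^2I}<\frac h{2n}+\frac h{2n}=\frac hn.$$
So we may assume that $A(t)my=B(t)w$ for one fixed pair $(A,B)$. Let $q:=\gcd(m,w)$. The integers $my/q$ and $w/q$ are coprime, and therefore
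$$B(t)=\lambda my/q,\qquad A(t)=\lambda w/q$$
for a divisor $\lambda$ of $\rho$. The polynomial $R:=3B^2+fA^2$ then satisfies
\begin{equation}\label{R}
R(t)=\lambda^2(m/q)^2p^h.
\end{equation}
We distinguish three cases.

Suppose that $f$ divides $B$ in $\Q[t]$, and let $c=P^{O(1)}$ be the content of $f$. Then $m^2e$ divides $cB(t)=c\lambda my/q$. Since $e$ is coprime to $y$, it divides $c\rho$. This leaves $O(P^\eps)$ kernels, and we conclude by \eqref{fibre}.

Suppose that $f$ does not divide $B$ and that $R$ is not constant. Then $f$ and $B$ are coprime over $\Q$. The number $m/q$ divides both $f(t)$ and $B(t)$, so it takes $O(P^\eps)$ values. By \eqref{R} the same is true for $R(t)$, and hence for $t$.

Finally suppose that $R$ is constant. We show that no $t$ occurs. Otherwise $R\ne0$ by \eqref{R}. Consider the ring $\C[t,s]/(s^2+f)$, and denote its automorphism $s\mapsto-s$ by a bar. We regard $y_1$ as a linear polynomial in $t$ and put
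$$\beta:=\sqrt3\,y_1+z_1s,\qquad \gamma:=\sqrt3\,B+As.$$
Then $\beta\bar\beta=p_1^h$, and our ring is the ring of Laurent polynomials $\C[\beta,\beta^{-1}]$. Since $\gamma\bar\gamma=R$, the element $\gamma$ is a unit, hence a constant times $\beta^i$ for some $i\in\Z$. We get $\gamma/\bar\gamma=(\beta/\bar\beta)^i$. Now we substitute our value of $t$ and $s=m\sqrt{-e}$. This gives the equation
$$\alpha/\bar\alpha=(\alpha_1/\bar\alpha_1)^i$$
in $k_e$, where $\alpha=3y+w\sqrt{-3e}$ and $\alpha_1=3y_1+z_1m\sqrt{-3e}$. By \eqref{ideal} the left hand side generates $(\p/\bar\p)^h$. The right hand side is a unit at $\p$, since $\alpha_1$ has norm $3p_1^h$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop}
Assume that for every $\eps>0$, uniformly in $P$ and $p$,
\begin{equation}\label{small}
|\{e\in\EE_p:e\le E\}|\ll X^{1/2}P^{-1+\eps}.
\end{equation}
Then for every $\eps>0$ we have $N(2h;x)\ge x^{1/2+1/\xi-\eps}$ for all sufficiently large $x$.
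\end{proposition}

\begin{proof}
We discard the admissible triples whose kernel $e$ is at most $E$, and those for which $k_e$ has no ideal class of order $2h$. By \eqref{small}, \eqref{fibre} and Lemma \ref{order} their number is $O(X^{1/2}P^\eps)$. Let $r(e)$ be the number of remaining triples with kernel $e$. Lemma \ref{first} gives
$$\sum_e r(e)\gg P^{1-\eps}X^{1/2}.$$
By \eqref{fibre} we have $r(e)\ll|\{p:e\in\EE_p\}|$. So, up to a constant, $\sum r(e)^2$ is bounded by the number of pairs consisting of a remaining triple $(p_1,z_1,y_1)$ and a prime $p$ such that $\EE_p$ contains the kernel of the triple. We use Lemma \ref{first} for $p=p_1$ and Lemma \ref{second} for $p\ne p_1$, and get
$$\sum_e r(e)^2\ll PX^{1/2}+P^2Z\cdot KP^{-1+\eps}\ll P^{1+\eps}X^{1/2}.$$
By the Cauchy--Schwarz inequality there are $\gg P^{1-3\eps}X^{1/2}$ values of $e$ with $r(e)>0$. The corresponding fields have absolute discriminant at most $12\cdot2^hX$. Since $P=X^{1/\xi}$ is an arbitrary large real number, the claim follows.
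\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Note that $1/\xi=2/(h+2n^2+2)$.

(1) We take $n=250$ and prove \eqref{small}. The values $e\le P^{h/4}$ are negligible. For the others we put $\sigma:=\lfloor\xi/2\rfloor-1\ge h/4$ and write $e=f(t):=e_0+p^\sigma t$ with $0<e_0<p^\sigma$ and $p\nmid e_0$. There are $O(X^{1/2}/P)$ choices for $e_0$, so it suffices to show that $O(P^\eps)$ values of $t$ occur for each of them. We apply Lemma \ref{det} to the solutions $(u,v)=(y,w)$ of \eqref{eq}, with
$$I=16,\qquad T=P^{h/250+2},\qquad U=p^{h/2},\qquad V=p^{h/2}P^{-h/8}.$$
Condition \eqref{cond} holds for large $P$, because $h>12000$ implies
$$15\Bigl(\frac h{250}+2\Bigr)+\frac{h^2}{64\sigma}\le\frac{49h}{400}+30<\frac h8.$$
So we may assume that $A(t)y=B(t)w$. As $y$ and $w$ are coprime, we have $(B(t),A(t))=\lambda(y,w)$ with $\lambda\mid\rho$, and therefore
$$3B(t)^2+f(t)A(t)^2=\lambda^2p^h.$$
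The polynomial on the left is not constant, since $fA^2$ has odd degree and $3B^2$ has even degree. This leaves $O(P^\eps)$ values of $t$. Now Proposition \ref{prop} applies.

(2) We take $n=4$, so that $E=P^{\xi-17/2}$. Put $\theta:=1/2+1/\xi$, and suppose that the upper limit is smaller than $\theta$. Then Lemma \ref{order} gives
$$|\{e\in\EE_p:e\le E\}|\ll P^{h/6}+N(2h;12E)\ll P^{h/6}+E^\theta\ll X^{1/2}P^{-1}.$$
Thus \eqref{small} holds. By Proposition \ref{prop} the upper limit is at least $\theta$, which is a contradiction.
\end{proof}

We remark that the large constant in (1) comes only from triples whose kernel is not much larger than $X^{1/2}$. It could be replaced by $34$ if one knew, for $n=4$, that a positive proportion of the admissible triples have squarefree $(p^h-3y^2)/z^2$. On the other hand, the coefficient $2$ of $1/h$ is the limit of our construction. A larger one would require $p^h>X^2$. Then $z^2$ exceeds the range of $y$, and already the proof of Lemma \ref{first} breaks down.

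\begin{thebibliography}{99}

\bibitem{AC} N.~C. Ankeny and S.~Chowla, On the divisibility of the class number of quadratic fields, Pacific J. Math. 5 (1955), 321--324.

\bibitem{BP} E.~Bombieri and J.~Pila, The number of integral points on arcs and ovals, Duke Math. J. 59 (1989), 337--357.

\bibitem{CL} H.~Cohen and H.~W. Lenstra, Jr., Heuristics on class groups of number fields, in: Number theory, Noordwijkerhout 1983, Lecture Notes in Math. 1068, Springer, 1984, 33--62.

\bibitem{HB1} D.~R. Heath-Brown, The density of rational points on curves and surfaces, Ann. of Math. (2) 155 (2002), 553--595.

\bibitem{HB2} D.~R. Heath-Brown, Quadratic class numbers divisible by 3, Funct. Approx. Comment. Math. 37 (2007), 203--211.

\bibitem{HB3} D.~R. Heath-Brown, Square-free values of $n^2+1$, Acta Arith. 155 (2012), 1--13.

\bibitem{HP} D.~R. Heath-Brown and L.~B. Pierce, Averages and moments associated to class numbers of imaginary quadratic fields, Compos. Math. 153 (2017), 2287--2309.

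\bibitem{Ho} C.~Hooley, On the Pellian equation and the class number of indefinite binary quadratic forms, J. Reine Angew. Math. 353 (1984), 98--131.

\bibitem{Kl1} J.~Kl\"uners, A counter example to Malle's conjecture on the asymptotics of discriminants, C. R. Math. Acad. Sci. Paris 340 (2005), 411--414.

\bibitem{Kl2} J.~Kl\"uners, Asymptotics of number fields and the Cohen--Lenstra heuristics, J. Th\'eor. Nombres Bordeaux 18 (2006), 607--615.

\bibitem{Ma} G.~Malle, On the distribution of Galois groups, II, Experiment. Math. 13 (2004), 129--135.

\bibitem{Mu} M.~R. Murty, Exponents of class groups of quadratic fields, in: Topics in number theory, Math. Appl. 467, Kluwer, 1999, 229--239.

\bibitem{Re} T.~Reuss, Pairs of $k$-free numbers, consecutive square-full numbers, arXiv:1212.3150.

\bibitem{So} K.~Soundararajan, Divisibility of class numbers of imaginary quadratic fields, J. London Math. Soc. (2) 61 (2000), 681--690.

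\end{thebibliography}

\end{document}
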